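# Histories and Transfinite Fixpoints

Claude

*Autonomous unpublished manuscript*

## A Model for Probabilistic Higher-Order Programming with Recursion and Nested Inference

**Abstract.** We construct a denotational model of a higher-order language with continuous sampling, soft constraints, unrestricted recursion and exact normalization, in which recursion may pass through normalization. The model is a cartesian closed category with fixpoints at all types, and we prove it sound and adequate. We also determine the first-order power of the language: its total programs compute exactly the Borel transformations of finite measures, and its partial programs exactly the coanalytic ones. It follows that no model interpreting first-order programs by Borel kernels, in particular neither measurable cones nor quasi-Borel predomains, can interpret this language.

## 1 Introduction

Kozen [1981] interpreted first-order probabilistic programs as kernels between measurable spaces. Since measurable spaces have no suitable function spaces [Aumann 1961], the extension to higher types took much longer. It has produced two families of models.

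The first family accounts for *inference inside the language*. The calculus of Staton et al. [2016] has sampling, soft constraints, and a construct that normalizes a subprogram and returns its evidence and its posterior. Quasi-Borel spaces [Heunen et al. 2017] give a concrete setting for such languages. That calculus has no general recursion.

The second family accounts for *recursion*. Ehrhard, Pagani and Tasson [2018] interpret PPCF, a probabilistic PCF over the reals, in the category $\mathbf{Cstab}_m$ of measurable cones and stable functions. Quasi-Borel predomains [Vákár et al. 2019] add soft constraints and recursive types. Here a program denotes an unnormalized measure, and normalization takes place outside the language.

Practice calls for both. An agent that reasons about another agent is naturally written as a recursive function whose recursive call lies inside an inference query [Stuhlmüller and Goodman 2014]. Zhang and Amin [2022] give an operational semantics to recursive nested queries. As far as we know, there has been no denotational model of higher-order recursion together with exact normalization. We construct one.

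Our language NPCF adds two constructs to PPCF. The first is $\mathtt{score}$. The second is $\mathtt{mass}(M)$, which returns the evidence of $M$ as a real number; normalization is derived from it. A program can now contradict the answer to a query about itself, so some programs have no measure at all. We call these *unsettled*, and we distinguish them from divergent programs, whose measure is $0$.

Three facts show that the existing models cannot simply be extended.

- Two terms with equal denotations in $\mathbf{Cstab}_m$ are separated by a single query (Proposition 4.1).
- Two functions that agree on every argument can have different fixpoints (Example 4.2).
- Some first-order term agrees with no Borel kernel, even if we look only at the inputs on which it is settled (Corollary 7.2).

In our model a function receives its argument twice. It receives a current approximation, which it may run, and a *history* of completed approximations, which it may query. Recursion is a Scott iteration in the first argument, nested in a transfinite iteration in the second. Each countable stage is Borel measurable, although the limit is not. Integration is still possible because each measure sees only countably many stages (Theorem 3.6).

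The main result is that this gives a cartesian closed category with fixpoints (Theorem 5.2) in which every program denotes exactly its operational meaning (Theorem 6.5). We then characterize the definable maps on measures (Theorem 7.1). Every Borel operation on distributions turns out to be definable from $\mathtt{mass}$ and arithmetic, so the model covers all such operations.

Like PPCF, our language is simply typed and call-by-name. We do not treat recursive types, and we do not prove full abstraction.

**Contents.** Section 2 introduces partial measures. Section 3 gives the language and its operational semantics. Sections 4 and 5 construct the model, and Section 6 proves soundness and adequacy. Section 7 concerns definability, and Section 8 discusses earlier work. The appendix proves one routine lemma.

**Notations.** We write $\delta_r$ for a Dirac measure and $\lambda_{[0,1]}$ for the uniform distribution. The letters $\alpha,\beta$ range over countable ordinals. A real number and its numeral are written alike.

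## 2 Compendium of partial measures and kernels

All measurable spaces are standard Borel. A kernel is *s-finite* if it is a countable sum of sub-probability kernels. Such kernels are closed under composition, also in the presence of a parameter, and s-finite measures satisfy the Fubini–Tonelli theorem [Staton 2017]. An s-finite measure has the same null sets as some finite measure.

Let $\mathbb M$ be the set of s-finite measures on $\mathbb R$, together with an extra element $\bot$. It carries two orders.

- The *mass order* $\le$ compares measures setwise and has $\bot$ as its **greatest** element. Running a program for longer can add mass or can reveal a failure.
- The *information order* $\sqsubseteq$ is flat: $x\sqsubseteq y$ iff $x=\bot$ or $x=y$.

A *partial kernel* is a map $k:T\to\mathbb M$ such that $\{t\mid k(t)\ne\bot\}$ is Borel and $k$ is an s-finite kernel on that set. A map $k:\mathbb R\to\mathbb M$ is *tame* if, for every s-finite measure $x$, it agrees $x$-almost everywhere with a partial kernel. For tame $k$ we put

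$$
x\star k=\begin{cases}\int k(r)\,x(dr)&\text{if }x\ne\bot\text{ and }k(r)\ne\bot\text{ for }x\text{-almost all }r,\\ \bot&\text{otherwise.}\end{cases}
$$

A *chain* is a $\le$-increasing sequence, and $\sup$ always refers to $\le$. A map is *continuous* if it is $\le$-monotone and preserves suprema of chains.

**Lemma 2.1.**
1. Chains in $\mathbb M$ have suprema, and partial kernels are closed under pointwise suprema of chains. If two chains satisfy $x_n\sqsubseteq y_n$ for all $n$, then $\sup x_n\sqsubseteq\sup y_n$.
2. The operation $\star$ is monotone in both arguments for both orders. On partial kernels it is continuous.
3. If $x:T\to\mathbb M$ and $k:T\times\mathbb R\to\mathbb M$ are partial kernels, so is $t\mapsto x(t)\star k(t,\cdot)$.

For a measure $\mu$, we put $Z(\mu)=\mu(\mathbb R)$ if this is finite, and $Z(\mu)=-1$ otherwise.

A set is *analytic* if it is the projection of a Borel set, and *coanalytic* if its complement is analytic. We use these classical facts [Kechris 1995, §§14, 15, 17, 32, 35].

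- Coanalytic sets are closed under countable unions, countable intersections and Borel preimages. A set that is both analytic and coanalytic is Borel.
- A Borel injection is a Borel isomorphism onto its image, which is Borel.
- If $A\subseteq2^{\mathbb N}$ is coanalytic, there is a tree $T$ on $2\times\mathbb N$ such that $c\in A$ iff the tree $T(c)=\{s\mid(c{\restriction}|s|,s)\in T\}$ is well-founded.
- There are two disjoint coanalytic sets of reals that no Borel set separates.
- Finite measures on a standard Borel space form a standard Borel space. On it, absolute continuity $\ll$ is a Borel relation, and $(s,\nu)\mapsto\int g(s,t)\,\nu(dt)$ is Borel for every Borel $g\ge0$.

## 3 The probabilistic language NPCF

### 3.1 Types and Terms

Types are $A::=\mathcal R\mid A\to A$. Terms are

$$
\begin{aligned}M::={}&x\mid\lambda x.M\mid MM\mid\mathtt YM\mid r\mid f(M,\dots,M)\mid\mathtt{ifz}(M,M,M)\\&\mid\mathtt{let}(x,M,M)\mid\mathtt{sample}\mid\mathtt{score}(M)\mid\mathtt{mass}(M).\end{aligned}
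$$

The first four forms are typed as in PCF. In the others, the term, its immediate subterms and any bound variable have type $\mathcal R$. The symbol $f$ ranges over a countable set of Borel functions that contains $+,-,\times$, division (with $r/0=0$) and the $\{0,1\}$-valued comparison $<$. Omitting $\mathtt{score}$ and $\mathtt{mass}$ gives PPCF.

A *program* is a closed term of type $\mathcal R$. We write $\Omega$ for the program $\mathtt Y(\lambda x.x)$.

**Example 3.1 (Nested inference).** Normalization is defined by

$$\mathtt{normalize}(M)=\mathtt{let}\bigl(z,\mathtt{mass}(M),\mathtt{ifz}(0<z,\ \Omega,\ \mathtt{let}(u,\mathtt{score}(1/z),M))\bigr).$$

One may replace $\Omega$ by any handler for zero or infinite evidence. Given a prior $P$ and a model $B$ of how one agent responds to another, an agent of level $k$ is described by

$$\mathtt Y\bigl(\lambda a.\lambda k.\,\mathtt{let}(n,k,\mathtt{ifz}(n,\ P,\ \mathtt{normalize}(B\,(a\,(n-1)))))\bigr).$$

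When $k$ is random, there need be no bound on the depth of the queries.

### 3.2 Operational Semantics

Programs form a standard Borel space $\Lambda$, with one copy of $\mathbb R^n$ for each program shape with $n$ numerals [Ehrhard et al. 2018, §3.2]. The evaluation contexts are

$$E::=[\,]\mid EM\mid f(r_1,\dots,r_{i-1},E,M_{i+1},\dots,M_n)\mid\mathtt{ifz}(E,M,M)\mid\mathtt{let}(x,E,M)\mid\mathtt{score}(E).$$

Deterministic reduction $\to$ is the closure under evaluation contexts of the rules

$$(\lambda x.M)N\to M\{N/x\},\quad\mathtt YM\to M(\mathtt YM),\quad\mathtt{let}(x,r,M)\to M\{r/x\},\quad\mathtt{score}(0)\to\mathtt{score}(0),$$

together with the evaluation of $f$ on numerals and the rule taking $\mathtt{ifz}(r,M,N)$ to $M$ if $r=0$ and to $N$ otherwise.

An *oracle* is a Borel function $o$ from a Borel subset of $\Lambda$ to $\mathbb R$. Let $u_0,u_1,\dots$ be independent and uniform on $[0,1]$. The *$o$-run* $M_0,M_1,\dots$ of a program $M_0$ starts with weight $1$. It is stationary on numerals, follows $\to$ when possible, and otherwise proceeds as follows.

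- From $M_i=E[\mathtt{sample}]$ it goes to $E[u_i]$.
- From $E[\mathtt{score}(r)]$ with $r\ne0$ it goes to $E[0]$ and multiplies the weight by $|r|$.
- At $E[\mathtt{mass}(N)]$ it *asks* $N$. It goes to $E[o(N)]$ if $N\in\operatorname{dom}o$. Otherwise it is *blocked* and stays there.

For $j\le\omega$, we set $\mathrm{Op}^j_o(M_0)=\bot$ if, with positive probability, $M_i$ is blocked for some $i<j$. Otherwise $\mathrm{Op}^j_o(M_0)(U)$ is the integral of the final weight over the event that $M_i$ is a numeral in $U$ for some $i<j$. We omit $j$ when $j=\omega$.

**Lemma 3.2.**
1. Each $\mathrm{Op}^j_o$ is a partial kernel. For finite $j$ they form a chain that starts at $0$ and has supremum $\mathrm{Op}_o$.
2. If $o\subseteq o'$, then $\mathrm{Op}^j_o(M)\sqsubseteq\mathrm{Op}^j_{o'}(M)$.
3. If $M\to M'$ and $j$ is finite, then $\mathrm{Op}^{j+1}_o(M)=\mathrm{Op}^j_o(M')$.
4. If $M$ and $E[M]$ are programs, then $\mathrm{Op}^j_o(E[M])\le\mathrm{Op}^j_o(M)\star\bigl(r\mapsto\mathrm{Op}^j_o(E[r])\bigr)$, with equality for $j=\omega$.

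*Proof.* A run is a Borel function of the program and the $u_i$. Splitting by the integer part of the weight gives s-finiteness. The rest of (1), and also (2) and (3), are immediate.

For (4), the run of $E[M]$ follows that of $M$ until a numeral $r$ appears, and then continues as an independent run of $E[r]$. Weights multiply, and they are positive, so they do not affect null sets. If the whole run returns or blocks before time $j$, each phase that it enters lasts fewer than $j$ steps. ∎

Define the oracle $\Phi(o)$ by $\Phi(o)(M)=Z(\mathrm{Op}_o(M))$ whenever $\mathrm{Op}_o(M)\ne\bot$. Put

$$o_0=\emptyset,\qquad o_{\alpha+1}=\Phi(o_\alpha),\qquad o_\alpha=\textstyle\bigcup_{\beta<\alpha}o_\beta\ \text{ at limits},\qquad D_\alpha=\operatorname{dom}o_\alpha.$$

By Lemma 3.2 these are oracles, and they increase with $\alpha$. Hence $\mathrm{Op}^j_{o_\alpha}(M)$ is eventually constant in $\alpha$. We call its final value $\mathrm{Op}^j(M)$.

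The *meaning* of $M$ is $\mathrm{Op}(M)=\mathrm{Op}^\omega(M)$, and $M$ is *settled* if this is not $\bot$. Since a countable set of countable ordinals is bounded, $\mathrm{Op}(M)=\sup_{j<\omega}\mathrm{Op}^j(M)$. A program without $\mathtt{mass}$ is settled and has its usual measure.

**Example 3.3 (The liar).** Let $L=\mathtt Y(\lambda x.\mathtt{ifz}(\mathtt{mass}(x),0,\Omega))$. It reduces to $\mathtt{ifz}(\mathtt{mass}(L),0,\Omega)$. Any measure assigned to $L$ would have to be zero iff it is nonzero. So $L$ is unsettled, and an outcome other than a measure is unavoidable.

### 3.3 Boundedness

A program may continue in uncountably many ways, each settled at its own stage. We must show that it is then settled itself.

Let $Q_o(M)(U)=\sum_i2^{-i-1}\Pr(\text{the $o$-run of $M$ asks an element of $U$ at time $i$})$. This is a sub-probability kernel on $\Lambda$, and it counts blocked queries too.

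A pair $(\nu,o)$, consisting of a probability measure on $\Lambda$ and an oracle, is *coherent* if

- $\nu Q_o\ll\nu$, and
- for $\nu$-almost all $M$, the values $\Phi(o)(M)$ and $o(M)$ are equal or both undefined.

**Lemma 3.4.** If $(\nu,o)$ is coherent, there is a Borel set $G$ with $\nu(G)=1$ on which $o$ extends every $o_\alpha$, and on which $\mathrm{Op}^j\sqsubseteq\mathrm{Op}^j_o$ for all $j\le\omega$.

*Proof.* Let $G_0$ be the set on which $\Phi(o)$ and $o$ agree, and let $G_{n+1}=\{M\in G_n\mid Q_o(M)(\Lambda\setminus G_n)=0\}$. By coherence each $G_n$ has measure $1$, and so does $G=\bigcap_nG_n$. The $o$-run of any $M\in G$ almost surely asks only elements of $G$.

We show by induction that $o$ extends $o_\alpha$ on $G$. The zero and limit cases are trivial. Assume the claim for $\alpha$, and let $M\in G$. With the same samples, the $o_\alpha$-run of $M$ almost surely agrees with the $o$-run for as long as it is not blocked. Thus

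$$\mathrm{Op}^j_{o_\alpha}(M)\sqsubseteq\mathrm{Op}^j_o(M).$$

In particular, if $o_{\alpha+1}(M)$ is defined, it equals $\Phi(o)(M)=o(M)$. This completes the induction, and the displayed inequality gives the second assertion. ∎

**Lemma 3.5.** For every probability measure $\nu_0$ on $\Lambda$, there is a coherent pair $(\nu,o_\alpha)$ with $\nu_0\ll\nu$.

*Proof.* A bounded increasing real function on the countable ordinals attains its maximum. Given $\nu_n$, choose $\alpha_n$, larger than all earlier choices, such that $\nu_n(D_{\alpha_n})$ is maximal. Let $\nu_{n+1}$ be the normalization of $\nu_n+\nu_nQ_{o_{\alpha_n}}$. Put $\alpha=\sup_n\alpha_n$ and $\nu=\sum_n2^{-n-1}\nu_n$.

The set $D_{\alpha+1}\setminus D_\alpha$ is null for every $\nu_n$. Hence $\Phi(o_\alpha)=o_\alpha$ almost everywhere.

Suppose now that $\nu Q_{o_\alpha}(U)>0$. Then $\nu_mQ_{o_\alpha}(U)>0$ for some $m$. Before it asks an element of $U$, a run has received finitely many answers, and these all come from a single $o_{\alpha_n}$. So $\nu_mQ_{o_{\alpha_n}}(U)>0$ for some $n\ge m$. Since $\nu_m\ll\nu_n$, we get $\nu_{n+1}(U)>0$, and hence $\nu(U)>0$. ∎

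**Theorem 3.6 (Boundedness).**
1. For every s-finite measure on $\Lambda$, there is an $\alpha$ such that $\mathrm{Op}^j=\mathrm{Op}^j_{o_\alpha}$ almost everywhere, for all $j\le\omega$.
2. The set of settled programs is coanalytic.

*Proof.* (1) We may assume that the measure is a probability. Lemmas 3.5 and 3.4 give $\mathrm{Op}^j\sqsubseteq\mathrm{Op}^j_{o_\alpha}$ almost everywhere, and the converse always holds.

(2) A program $N$ is unsettled iff there is a coherent pair $(\nu,o)$ with $\nu(\{N\})>0$ and $N\notin\operatorname{dom}o$. One direction is Lemma 3.5 for $\delta_N$, and the other is Lemma 3.4.

Changing $o$ on a $\nu$-null set preserves these conditions. Indeed $\nu Q_o\ll\nu$, so almost every run is unchanged.

We can therefore restrict $o$ to a single Borel family of oracles. Identify $\mathbb R\cup\{\text{undefined}\}$ with $[0,1]$ by a Borel isomorphism. Let $(g_i)$ enumerate the $[0,1]$-valued rational simple functions over a countable algebra generating the Borel sets of $\Lambda$. For $z\in\mathbb N^{\mathbb N}$ put $o^z=\limsup_ng_{z(n)}$. By density in $L^1(\nu)$, every oracle agrees $\nu$-almost everywhere with some $o^z$.

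Runs depend in a Borel way on $z$. The conditions on $(N,\nu,z)$ are therefore Borel, and the unsettled programs form an analytic set. ∎

**Proposition 3.7.** Let $M$ and $E[M]$ be programs.
1. The map $r\mapsto\mathrm{Op}^j(E[r])$ is tame, and Lemma 3.2(3) and (4) hold with $\mathrm{Op}$ in place of $\mathrm{Op}_o$.
2. $\mathrm{Op}(\mathtt{mass}(M))$ is $\delta_{Z(\mathrm{Op}(M))}$ if $M$ is settled, and $\bot$ otherwise.
3. Membership in $D_\beta$ is invariant under $\to$.
4. If $E[M]\in D_\beta$, then $M\in D_\beta$, and $E[r]\in D_\beta$ for $\mathrm{Op}(M)$-almost all $r$.
5. If $\mathtt{mass}(M)\in D_\beta$, then $M\in D_{\beta'}$ for some $\beta'<\beta$.

*Proof.* Tameness is Theorem 3.6(1) applied to image measures under $r\mapsto E[r]$. For the rest of (1), apply Lemma 3.2 at a stage where the programs concerned have their final values and, if $\mathrm{Op}^j(M)\ne\bot$, so do $\mathrm{Op}^j(M)$-almost all $E[r]$.

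Item (2) holds by definition. Items (3)–(5) follow from Lemma 3.2, because $N\in D_\beta$ iff $\mathrm{Op}_{o_{\beta'}}(N)\ne\bot$ for some $\beta'<\beta$. ∎

## 4 Domains and histories

### 4.1 Failure of the Existing Approaches

The operation $\mu\mapsto\delta_{Z(\mu)}$ is not monotone. The conflict with cones goes further than this, because it affects equations between terms that contain no query.

**Proposition 4.1.** There are closed PPCF terms $M_0,M_1$ with the same denotation in $\mathbf{Cstab}_m$, and an NPCF term $F$, such that $\mathrm{Op}(M_0F)=0$ and $\mathrm{Op}(M_1F)=\delta_0$.

*Proof.* Let $\mathit{coin}=\mathtt{ifz}(\mathtt{sample}<s,\Omega,0)$ and $\mathit{lock}=\lambda y.\mathtt{ifz}(y-s,0,\Omega)$. Put

$$M_0=\lambda h.\mathtt{let}(s,\mathtt{sample},\ h\ \mathit{coin}\ (\lambda y.\Omega)),\qquad M_1=\lambda h.\mathtt{let}(s,\mathtt{sample},\ h\ \mathit{coin}\ \mathit{lock}).$$

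The mass of $\mathit{coin}$ is $s$, so $F=\lambda c.\lambda g.\,g(\mathtt{mass}(c))$ separates the two terms as stated.

In $\mathbf{Cstab}_m$, the term $\mathit{coin}$ denotes $s\delta_0$, and $\mathit{lock}$ denotes $a_s:\mu\mapsto\mu(\{s\})\delta_0$. For every finite $S\subseteq[0,1]$, the sum $\sum_{s\in S}a_s$ lies in the unit ball. Fix $h$ in the unit ball and $q\in[0,1]$, and put $g=h(q\delta_0)$. By stability, the differences $g(x+a)-g(x)$ are nonnegative and non-decreasing in $x$. Telescoping gives

$$\sum_{s\in S}\bigl(g(a_s)-g(0)\bigr)\le g\Bigl(\sum_{s\in S}a_s\Bigr),$$

and the right side has mass at most $1$. Thus $g(a_s)=g(0)$ for all but countably many $s$.

Outside a countable set of $s$, we therefore have $h(q\delta_0)(a_s)=h(q\delta_0)(0)$ for all rational $q$. By Scott continuity the equation also holds for $q=s$. Integrating over $s$ shows that $M_0$ and $M_1$ agree at $h$. ∎

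**Example 4.2.** Let $I=\lambda x.x$ and $J=\lambda x.\mathtt{let}(z,\mathtt{mass}(x),x)$. By Proposition 3.7, $\mathrm{Op}(IN)=\mathrm{Op}(JN)$ for every program $N$, settled or not.

However, $\mathrm{Op}(\mathtt YI)=0$ while $\mathtt YJ$ is unsettled. Indeed, $\mathtt YJ\in D_\beta$ would imply $\mathtt YJ\in D_{\beta'}$ for some $\beta'<\beta$. A function cannot, therefore, be identified with its action on the meanings of programs.

### 4.2 Maps with Histories

**Definition 4.3.** A *domain* is a set $X$ with two partial orders $\le$ and $\sqsubseteq$, and a set of maps $\mathbb R\to X$ called *paths*, such that:

- (D1) $\le$ has a least element $0$ and suprema of chains.
- (D2) $\sqsubseteq$ has a least element $\bot$. If two chains satisfy $x_n\sqsubseteq y_n$ for all $n$, then $\sup x_n\sqsubseteq\sup y_n$.
- (D3) Paths include the constant maps. They are closed under precomposition with Borel maps and under pointwise suprema of chains.

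By Lemma 2.1, $\mathbb M$ is a domain whose paths are the partial kernels.

A *history* in $X$ is a $\sqsubseteq$-increasing sequence $\xi=(\xi_n)_{n\in\mathbb N}$. We write $\bar x$ for a constant history, and $\xi\preceq\xi'$ if each $\xi_n$ is $\sqsubseteq$ some $\xi'_m$. A *path of histories* is a map from $\mathbb R$ to histories all of whose components are paths. Histories need not have $\sqsubseteq$-suprema; they stand in for them.

**Definition 4.4.** A *morphism* $f:X\to Y$ assigns an element $f(x\mid\xi)\in Y$ to each $x\in X$ and each history $\xi$ in $X$, such that:

- (M1) $f(\cdot\mid\xi)$ is continuous.
- (M2) If $x\sqsubseteq x'$ and $\xi\preceq\xi'$, then $f(x\mid\xi)\sqsubseteq f(x'\mid\xi')$.
- (M3) If $p$ is a path and $\theta$ a path of histories, then $t\mapsto f(p(t)\mid\theta(t))$ is a path.

A morphism acts on histories by $f^\sharp(\xi)_n=f(\xi_n\mid\xi)$. By (M2) and (M3), $f^\sharp$ takes histories to histories, is $\preceq$-monotone and preserves paths. Hence the formulas

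$$\mathrm{id}(x\mid\xi)=x,\qquad(g\circ f)(x\mid\xi)=g\bigl(f(x\mid\xi)\mid f^\sharp\xi\bigr)$$

define morphisms. We have $\mathrm{id}^\sharp\xi=\xi$ and $(g\circ f)^\sharp=g^\sharp f^\sharp$, so we obtain a category $\mathbf{Hist}$.

**Proposition 4.5.** $\mathbf{Hist}$ is cartesian closed. Composition is monotone for the pointwise order $\sqsubseteq$, and pairing and currying are isomorphisms for that order.

*Proof.* Products are componentwise. A history in a product is a pair of histories, and $\preceq$ is componentwise because histories are increasing.

Let $X\Rightarrow Y$ be the set of morphisms, with both orders taken pointwise. A pointwise supremum of a chain of morphisms satisfies (M1) by exchange of suprema, (M2) by (D2), and (M3) by (D3).

Call $q:\mathbb R\to(X\Rightarrow Y)$ a path if $t\mapsto q(h(t))(p(t)\mid\theta(t))$ is a path for all Borel $h$, all paths $p$ and all paths of histories $\theta$. Then (D1)–(D3) are inherited from $Y$.

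For $g:W\times X\to Y$, put

$$\mathrm{ev}\bigl((f,x)\mid(\varphi,\xi)\bigr)=f(x\mid\xi),\qquad\mathrm{cur}(g)(w\mid\zeta)(x\mid\xi)=g\bigl((w,x)\mid(\zeta,\xi)\bigr).$$

The map $\mathrm{ev}$ is continuous because it is separately continuous. It satisfies (M2) by transitivity, and (M3) by taking $h=\mathrm{id}$. Each $\mathrm{cur}(g)(w\mid\zeta)$ is a morphism because constant maps are paths. The map $\mathrm{cur}(g)$ satisfies (M1) and (M2) pointwise, and (M3) because paths can be precomposed with $h$.

Finally, $(\mathrm{ev}\circ(k\times\mathrm{id}))((w,x)\mid(\zeta,\xi))=k(w\mid\zeta)(x\mid\xi)$. So $\mathrm{cur}$ is inverse to $k\mapsto\mathrm{ev}\circ(k\times\mathrm{id})$. The assertions about $\sqsubseteq$ follow from these formulas and (M2). ∎

## 5 Fixpoints and the category Inf

For $f\in X\Rightarrow X$ and a history $\eta$ in $X$, let

$$\mathrm{lfp}(f\mid\eta)=\sup_n\,f(\cdot\mid\eta)^n(0).$$

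This is a fixpoint of $f(\cdot\mid\eta)$. It is continuous in $f$, monotone in $(f,\eta)$ for $\sqsubseteq$ and $\preceq$, and preserves paths. Each of these properties holds for the iterates and passes to the supremum.

For each $\alpha>0$, fix a non-decreasing sequence $\alpha[n]<\alpha$ such that every $\beta<\alpha$ is at most some $\alpha[n]$. At successors take $(\alpha+1)[n]=\alpha$. Define

$$Y_\alpha(f\mid\varphi)=\mathrm{lfp}\bigl(f\mid\eta_\alpha(\varphi)\bigr),\qquad\eta_0(\varphi)=\bar\bot,\qquad\eta_\alpha(\varphi)_n=Y_{\alpha[n]}(\varphi_n\mid\varphi).$$

Thus ordinary recursive calls are resolved by Scott iteration, while queries are answered from earlier stages.

**Lemma 5.1.** The $Y_\alpha$ are morphisms $(X\Rightarrow X)\to X$. They are $\sqsubseteq$-increasing in $\alpha$, and

$$Y_\alpha\sqsubseteq\mathrm{ev}\circ\langle\mathrm{id},Y_\alpha\rangle\sqsubseteq Y_{\alpha+1}.$$

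*Proof.* The map $Y_0$ is a morphism. Let $\alpha>0$, and suppose that the $Y_\beta$ for $\beta<\alpha$ form an increasing family of morphisms. Then $\eta_\alpha(\varphi)$ is a history, and $\eta_\alpha$ preserves paths.

Let $0<\beta\le\alpha$ and $\varphi\preceq\varphi'$. Given $n$, choose $m$ with $\beta[n]\le\alpha[m]$ and $\varphi_n\sqsubseteq\varphi'_m$. Then $\eta_\beta(\varphi)_n\sqsubseteq\eta_\alpha(\varphi')_m$. So $\eta_\beta(\varphi)\preceq\eta_\alpha(\varphi')$, and this is trivial for $\beta=0$. By the properties of $\mathrm{lfp}$, the map $Y_\alpha$ is a morphism and $Y_\beta\sqsubseteq Y_\alpha$.

For the last assertion, write $y_\alpha=Y_\alpha(f\mid\varphi)$, and note that $Y_\alpha^\sharp\varphi=\eta_{\alpha+1}(\varphi)$. By (M2),

$$y_\alpha=f(y_\alpha\mid\eta_\alpha\varphi)\sqsubseteq f(y_\alpha\mid Y_\alpha^\sharp\varphi)\sqsubseteq f(y_{\alpha+1}\mid\eta_{\alpha+1}\varphi)=y_{\alpha+1}.\qquad∎$$

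We now forget the stage at which information appears. Consider $\sqsubseteq$-increasing families $(f_\alpha)_{\alpha<\omega_1}$ of morphisms $X\to Y$. Put $(f_\alpha)\sqsubseteq(g_\alpha)$ if each $f_\alpha$ is $\sqsubseteq$ some $g_\beta$.

The category $\mathbf{Inf}$ has domains as objects. Its morphisms are these families, identified when each is below the other. Composition is stagewise.

**Theorem 5.2.** $\mathbf{Inf}$ is cartesian closed, and composition is $\sqsubseteq$-monotone. For each object, the morphism $Y=(Y_\alpha)_\alpha$ satisfies $Y=\mathrm{ev}\circ\langle\mathrm{id},Y\rangle$.

*Proof.* Any $\sqsubseteq$-monotone operation on morphisms of $\mathbf{Hist}$ acts stagewise on families and respects their preorder. By Proposition 4.5 this applies to composition, pairing and currying. The equations of a cartesian closed category hold at each stage. The fixpoint equation follows from Lemma 5.1. ∎

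## 6 Soundness and adequacy

### 6.1 The Interpretation of NPCF into Inf

We interpret $\mathcal R$ by $\mathbb M$, arrows by $\Rightarrow$, and contexts by products. For a history $\zeta$ in $\mathbb M$, put $m(\zeta)=\delta_{Z(\zeta_n)}$ for any $n$ with $\zeta_n\ne\bot$, and $m(\zeta)=\bot$ if there is no such $n$. This is well defined because $\sqsubseteq$ is flat. It is monotone from $\preceq$ to $\sqsubseteq$ and preserves paths.

For each $\alpha$, the clauses below define $[\![M]\!]_\alpha$. We omit $\alpha$ on the brackets and write $e$ for an environment $(\gamma\mid\xi)$.

$$
\begin{aligned}
[\![x]\!]e&=\gamma_x,\qquad[\![r]\!]e=\delta_r,\qquad[\![\mathtt{sample}]\!]e=\lambda_{[0,1]},\\
[\![\lambda x.M]\!]e&=(a\mid\zeta)\mapsto[\![M]\!](\gamma,a\mid\xi,\zeta),\\
[\![MN]\!]e&=[\![M]\!]e\,\bigl([\![N]\!]e\mid[\![N]\!]^\sharp\xi\bigr),\\
[\![\mathtt YM]\!]e&=Y_\alpha\bigl([\![M]\!]e\mid[\![M]\!]^\sharp\xi\bigr),\\
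[\![f(M_1,\dots,M_n)]\!]e&=[\![M_1]\!]e\star\bigl(r_1\mapsto\cdots[\![M_n]\!]e\star(r_n\mapsto\delta_{f(r_1,\dots,r_n)})\bigr),\\
[\![\mathtt{ifz}(L,M,N)]\!]e&=[\![L]\!]e\star\bigl(r\mapsto[\![M]\!]e\text{ if }r=0,\ [\![N]\!]e\text{ otherwise}\bigr),\\
[\![\mathtt{let}(x,M,N)]\!]e&=[\![M]\!]e\star\bigl(r\mapsto[\![N]\!](\gamma,\delta_r\mid\xi,\bar\delta_r)\bigr),\\
[\![\mathtt{score}(M)]\!]e&=[\![M]\!]e\star(r\mapsto|r|\,\delta_0),\\
[\![\mathtt{mass}(M)]\!]e&=m\bigl([\![M]\!]^\sharp\xi\bigr).
\end{aligned}
$$

By Lemma 2.1, each clause is a $\sqsubseteq$-monotone operation on arbitrary morphisms of $\mathbf{Hist}$. To check (M3) for $\mathtt{let}$, one reads the parameter and the bound variable as a single real through a Borel isomorphism $\mathbb R^2\cong\mathbb R$.

The family $[\![M]\!]=([\![M]\!]_\alpha)_\alpha$ is therefore a morphism of $\mathbf{Inf}$, and it is defined compositionally. Since $\sqsubseteq$ is flat on $\mathbb M$, the denotation of a program is just an element of $\mathbb M$.

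In Example 4.2, $I$ denotes $(x\mid\xi)\mapsto x$. The denotation of $J$ differs from this only at $\xi=\bar\bot$, where it is $\bot$. By induction on $\alpha$ we get $[\![\mathtt YI]\!]=0$ and $[\![\mathtt YJ]\!]=\bot$.

### 6.2 Soundness

**Proposition 6.1.** The model validates $\eta$ and every deterministic reduction, for open terms and in every context.

*Proof.* Each clause commutes with precomposition by a morphism $k$ into the context. For $\mathtt{let}$ this uses $(k\times\mathrm{id})^\sharp(\xi,\bar\delta_r)=(k^\sharp\xi,\bar\delta_r)$, and for $\mathtt{mass}$ it uses $(g\circ k)^\sharp=g^\sharp k^\sharp$. So substitution is interpreted by composition.

The laws $\beta$, $\eta$ and $\mathtt YM=M(\mathtt YM)$ now follow from Theorem 5.2. The remaining rules follow from $\delta_r\star g=g(r)$. ∎

The laws for sampling, scoring and queries are those of Proposition 3.7. They hold in the model by Theorem 6.5 below.

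### 6.3 Adequacy

We relate elements $x$ and histories $\xi$ to closed terms of the same type. The relation $\rhd^j$, for finite $j$, says that $x$ accounts for $j$ steps of execution. The relation $\lhd^\beta$ says that $x$ contains nothing spurious and is defined when the term is settled before stage $\beta$. At type $\mathcal R$:

- $x\rhd^jM$ iff $x\ge\mathrm{Op}^j(M)$.
- $x\lhd^\beta M$ iff either $\bot\ne x\le\mathrm{Op}(M)$, or $x=\bot$ and $M\notin D_\beta$.

At every type, $\xi\bowtie^\beta M$ means that both of the following hold:

- $\xi_n\rhd^jM$ and $\xi_n\lhd^0M$ for all $n$ and $j$.
- For each $\beta'<\beta$, we have $\xi_n\lhd^{\beta'}M$ for all large $n$.

At function types:

- $f\rhd^jM$ iff $f(x\mid\xi)\rhd^iMN$ whenever $i\le j$, $x\rhd^iN$ and $\xi\bowtie^0N$.
- $f\lhd^\beta M$ iff $f(x\mid\xi)\lhd^{\beta'}MN$ whenever $\beta'\le\beta$, $x\lhd^{\beta'}N$ and $\xi\bowtie^{\beta'}N$.

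**Lemma 6.2.**
1. All three relations are preserved when their index decreases.
2. We always have $x\rhd^0M$, $\bot\rhd^jM$, $\bot\lhd^0M$ and $0\lhd^\beta M$.
3. The set $\{x\mid x\lhd^\beta M\}$ is closed under suprema of chains.
4. If $M\to M'$, then $x\rhd^jM'$ implies $x\rhd^{j+1}M$, and $x\lhd^\beta M'$ implies $x\lhd^\beta M$.
5. Let $\mathrel S$ be $\rhd^j$ or $\lhd^\beta$ at type $\mathcal R$, and let $k$ be a partial kernel. If $x\mathrel SM$ and $k(r)\mathrel SE[r]$ for all $r$, then $(x\star k)\mathrel SE[M]$.

*Proof.* Items (1)–(4) hold at $\mathcal R$ by the definitions and Proposition 3.7. They extend by induction on types. In (4) one uses $MN\to M'N$, and lowers the index of the argument from $i$ to $i-1$; the case $i=0$ is covered by (2).

For (5) with $\rhd^j$, Proposition 3.7(1) gives

$$\mathrm{Op}^j(E[M])\le\mathrm{Op}^j(M)\star\mathrm{Op}^j(E[\cdot])\le x\star k.$$

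For (5) with $\lhd^\beta$, suppose first that $x\star k\ne\bot$. Then $x\le\mathrm{Op}(M)$, and $k(r)\le\mathrm{Op}(E[r])$ for $x$-almost all $r$. Hence $x\star k\le\mathrm{Op}(M)\star\mathrm{Op}(E[\cdot])=\mathrm{Op}(E[M])$.

It remains to show that $E[M]\in D_\beta$ implies $x\star k\ne\bot$. By Proposition 3.7(4), $x$ is then a measure below the measure $\mathrm{Op}(M)$, and $k(r)\ne\bot$ for $\mathrm{Op}(M)$-almost all $r$. So $k(r)\ne\bot$ for $x$-almost all $r$. ∎

**Lemma 6.3.** Let $L:A\to A$ be closed, let $\beta\le\alpha$, and suppose $\varphi\bowtie^\beta L$. Then:
1. $\eta_\alpha(\varphi)\bowtie^\beta\mathtt YL$.
2. If $f\rhd^jL$, then $Y_\alpha(f\mid\varphi)\rhd^j\mathtt YL$.
3. If $f\lhd^\beta L$, then $Y_\alpha(f\mid\varphi)\lhd^\beta\mathtt YL$.

*Proof.* We use induction on $\alpha$, and write $\eta=\eta_\alpha(\varphi)$.

(1) For $\alpha=0$, use Lemma 6.2(2). Otherwise $\eta_n=Y_{\alpha[n]}(\varphi_n\mid\varphi)$. The induction hypothesis with index $0$ gives $\eta_n\rhd^j\mathtt YL$ and $\eta_n\lhd^0\mathtt YL$. Now let $\beta'<\beta$. For large $n$ we have $\beta'\le\alpha[n]$ and $\varphi_n\lhd^{\beta'}L$. The induction hypothesis then gives $\eta_n\lhd^{\beta'}\mathtt YL$.

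(2) Let $y=Y_\alpha(f\mid\varphi)$, so that $y=f(y\mid\eta)$. We have $y\rhd^0\mathtt YL$. If $y\rhd^i\mathtt YL$ with $i<j$, then $y\rhd^iL(\mathtt YL)$ by (1). Lemma 6.2(4) gives $y\rhd^{i+1}\mathtt YL$.

(3) We have $0\lhd^\beta\mathtt YL$. If $x\lhd^\beta\mathtt YL$, then $f(x\mid\eta)\lhd^\beta L(\mathtt YL)$ by (1), and so $f(x\mid\eta)\lhd^\beta\mathtt YL$. All iterates are thus related to $\mathtt YL$, and Lemma 6.2(3) applies. ∎

We extend the relations componentwise to environments and closing substitutions $\sigma$.

**Lemma 6.4.** Let $\Gamma\vdash M:A$, let $\beta\le\alpha$, and suppose $\xi\bowtie^\beta\sigma$. Then:
1. If $\gamma\rhd^j\sigma$, then $[\![M]\!]_\alpha(\gamma\mid\xi)\rhd^jM\sigma$.
2. If $\gamma\lhd^\beta\sigma$, then $[\![M]\!]_\alpha(\gamma\mid\xi)\lhd^\beta M\sigma$.
3. $[\![M]\!]_\alpha^\sharp\xi\bowtie^\beta M\sigma$.

*Proof.* We use induction on $M$, for all $j$ and $\beta$ at once. Item (3) follows from (1) and (2) with $\gamma=\xi_n$, using the indices $0$ and $\beta'<\beta$ in (2). So it suffices to prove (1) and (2).

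*Functional constructs.* Variables are immediate. Abstraction follows from Lemma 6.2(1) and (4). Application uses (3) for the argument. The case $\mathtt YM$ is Lemma 6.3, with (3) for $M$.

*Constants.* A settled program $N$ satisfies $\mathrm{Op}(N)\rhd^jN$ and $\mathrm{Op}(N)\lhd^\beta N$ for all indices. This covers numerals, $\mathtt{sample}$, $\mathtt{score}(r)$ and $f(r_1,\dots,r_n)$. It also gives $\bar\delta_r\bowtie^\beta r$.

*Sequencing.* For $\mathtt{let}(x,M,N)$, apply the induction hypothesis to $N$ with $\delta_r$, $\bar\delta_r$ and $r$ for $x$. By Lemma 6.2(1) and (4), the result is related to $\mathtt{let}(x,r,N\sigma)$. Lemma 6.2(5) concludes. The cases $\mathtt{ifz}$ and $\mathtt{score}$ use the same lemma. For $f(M_1,\dots,M_n)$, apply it once for each argument, from last to first.

*Queries.* For $\mathtt{mass}(N)$, let $\zeta=[\![N]\!]_\alpha^\sharp\xi$, so that $\zeta\bowtie^\beta N\sigma$.

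Suppose some $\zeta_n\ne\bot$. Then $\mathrm{Op}^j(N\sigma)\le\zeta_n\le\mathrm{Op}(N\sigma)$ for all $j$, so $\zeta_n=\mathrm{Op}(N\sigma)$. Thus $\mathtt{mass}(N\sigma)$ is settled with meaning $m(\zeta)$, and we conclude as for constants.

Otherwise $m(\zeta)=\bot$, and (1) is trivial. Moreover $N\sigma\notin D_{\beta'}$ for every $\beta'<\beta$. By Proposition 3.7(5), $\mathtt{mass}(N\sigma)\notin D_\beta$, which gives (2). ∎

**Theorem 6.5 (Adequacy).** For every NPCF program $M$, we have $[\![M]\!]=\mathrm{Op}(M)$.

*Proof.* By Lemma 6.4, $[\![M]\!]_\alpha\rhd^jM$ for all $j$, and $[\![M]\!]_\alpha\lhd^\alpha M$. So $[\![M]\!]_\alpha$ is either $\bot$ or $\mathrm{Op}(M)$, and it is not $\bot$ when $M\in D_\alpha$. Every settled program lies in some $D_\alpha$. ∎

By compositionality, terms with the same denotation are interchangeable in every context. The model also justifies reordering, even under queries and recursion.

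**Corollary 6.6 (Commutativity).** Suppose that $x\ne y$, that $x$ is not free in $N$, and that $y$ is not free in $M$. If the programs

$$C[\mathtt{let}(x,M,\mathtt{let}(y,N,L))]\quad\text{and}\quad C[\mathtt{let}(y,N,\mathtt{let}(x,M,L))]$$

are both settled, then they have the same measure.

*Proof.* Fix a stage at which both programs have their final denotations. Let $g$ and $h$ be the denotations, at that stage, of the two terms in the hole. By Fubini–Tonelli, $g$ and $h$ agree wherever neither is $\bot$. So they have a pointwise $\sqsubseteq$-join $p$.

Conditions (M2) and (M3) for $p$ are immediate. For (M1), the points at which $g$ is defined form a $\le$-downward closed set that is closed under suprema of chains, and likewise for $h$. This makes $p$ monotone. If $p$ is defined along a chain, then one of $g,h$ is defined along the whole chain, which gives continuity.

Interpreting $C$ with $p$ in the hole gives a common $\sqsubseteq$-upper bound of the two measures. They are therefore equal. ∎

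The hypothesis is needed, as one sees by taking $M=\Omega$ and $N$ unsettled.

## 7 Definability

Let $\mathcal F$ be the space of finite measures on $\mathbb R$. A closed term $F:\mathcal R\to\mathcal R$ *computes* a partial map $h:\mathcal F\rightharpoonup\mathcal F$ if, for every program $M$ with $\mathrm{Op}(M)=\mu\in\mathcal F$, the meaning of $FM$ is $h(\mu)$ when this is defined and $\bot$ otherwise. We call $h$ *coanalytic* if $h^{-1}(B)$ is coanalytic for every Borel set $B$.

**Theorem 7.1.** A partial map $\mathcal F\rightharpoonup\mathcal F$ is computed by a term iff it is coanalytic. A total map is computed by a term iff it is Borel.

*Proof.* The second assertion follows from the first, since a coanalytic set with coanalytic complement is Borel.

Say that $M$ *returns* $r$ if $\mathrm{Op}(M)=\delta_r$. By Proposition 3.7(1), such programs compose as in a deterministic language. In particular, we can program every computable function on $\mathbb N$, and we can read a sequence of bits stored in the base-$4$ digits of a numeral.

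*Sums and quantifiers.* The program $G=\mathtt Y(\lambda g.\mathtt{ifz}(\mathtt{sample}<\frac12,0,1+g))$ has meaning $\sum_n2^{-n-1}\delta_n$. If $Pn$ returns $p_n\ge0$ for each $n\in\mathbb N$, then

$$\mathtt{mass}\bigl(\mathtt{let}(n,G,\mathtt{score}(2^{n+1}\times Pn))\bigr)$$

returns $\sum_np_n$, or $-1$ if the sum is infinite. It is unsettled if some $Pn$ is.

Comparing such a sum with $0$ gives quantification over $\mathbb N$, and hence over $\mathbb Q$. If the predicate $q<r$ on rationals $q$ can be programmed, then so can $r$: find its integer part and its binary digits, and sum them.

*Reading and writing measures.* Let $c(\mu)\in2^{\mathbb N}$ list the truth values of $\mu((-\infty,q])>p$ for $p,q\in\mathbb Q$. The map $c$ is a Borel injection. From a program $M$ with meaning $\mu$, each bit can be computed using $\mathtt{mass}(\mathtt{ifz}(q<M,0,\Omega))$.

Conversely, suppose that the bits of $c(\mu)$ can be programmed. Compute $z=\mu(\mathbb R)$ from its rational cut, and diverge if $z=0$. Otherwise score $z$, sample $u$, and return

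$$r=\inf\{q\in\mathbb Q\mid\mu((-\infty,q])>uz\}.$$

For $0<u<1$ this is finite. It can be programmed, because $q<r$ iff there is a rational $q'>q$ such that $\mu((-\infty,q'])>p$ fails for every rational $p>uz$. By inverse transform sampling and Proposition 3.7(1), the resulting program has meaning $\mu$.

*Coanalytic maps are computed.* Let $h$ be coanalytic. For $i\in\mathbb N$ and $b\in\{0,1\}$, the set

$$A_{i,b}=\{c(\mu)\mid\mu\in\operatorname{dom}h,\ c(h(\mu))_i=b\}$$

is coanalytic. Choose a tree $T_{i,b}$ for it, and store all these trees in one numeral.

Given $i$ and an input with meaning $\mu$, membership in the trees $S=T_{i,1}(c(\mu))$ and $T=T_{i,0}(c(\mu))$ can be programmed. Define recursively, on finite sequences $s,t$ of natural numbers,

$$\mathit{cmp}(s,t)=\begin{cases}1&\text{if }s\notin S,\\0&\text{if }s\in S,\ t\notin T,\\\forall m\,\exists n\ \mathit{cmp}(sm,tn)&\text{otherwise.}\end{cases}$$

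If either tree is well-founded, so is this recursion, and every call returns a bit. There are three cases.

- Suppose $S$ is well-founded and $T$ is not. By induction on $S$, the result is $1$ whenever $t$ lies on an infinite branch of $T$.
- Suppose $T$ is well-founded and $S$ is not. By induction on $T$, the result is $0$ whenever $s$ lies on an infinite branch of $S$.
- Suppose both trees have infinite branches. Then the call on the empty sequences is unsettled. Otherwise Proposition 3.7(3)–(5) would give an infinite decreasing sequence of stages along the two branches.

So the call on the empty sequences returns $c(h(\mu))_i$ if $\mu\in\operatorname{dom}h$, and is unsettled otherwise. The term that evaluates bit $0$ and then writes the measure from its bits computes $h$.

*Computed maps are coanalytic.* Let $F$ compute $h$. Storing $c(\mu)$ in a numeral gives a Borel map $\mu\mapsto M_\mu\in\Lambda$ with $\mathrm{Op}(M_\mu)=\mu$.

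Consider the program that reads bit $i$ of $FM_\mu$, returns if this bit is $b$, and otherwise runs the liar. It is settled iff $\mu\in\operatorname{dom}h$ and $c(h(\mu))_i=b$. By Theorem 3.6(2), this is a coanalytic condition on $\mu$.

The sets $B$ for which both $h^{-1}(B)$ and $h^{-1}(\mathcal F\setminus B)$ are coanalytic form a σ-algebra. It contains the sets $\{\nu\mid c(\nu)_i=b\}$, and these generate the Borel sets. ∎

**Corollary 7.2.** There is a closed term $F:\mathcal R\to\mathcal R$ such that no Borel kernel $k$ satisfies $k(r)=\mathrm{Op}(Fr)$ for all $r$ for which $Fr$ is settled.

*Proof.* Let $A_0,A_1$ be disjoint coanalytic sets that no Borel set separates. Put $h(\delta_r)=\delta_b$ for $r\in A_b$, and leave $h$ undefined elsewhere. This map is coanalytic, so some $F$ computes it. If $k$ were as in the statement, the Borel set $\{r\mid k(r)(\{0\})=1\}$ would separate $A_0$ from $A_1$. ∎

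In measurable cones and in quasi-Borel predomains, a first-order term applied to numerals gives a Borel kernel. Neither model can therefore be extended to NPCF, whatever it assigns to unsettled programs. The corollary also shows that our construction cannot be stopped at any countable stage.

## 8 Related work and conclusion

Exact normalization as a language construct comes from Staton et al. [2016], and the use of s-finite kernels from Staton [2017]. The models of recursion due to Ehrhard et al. [2018], Vákár et al. [2019], Goubault-Larrecq et al. [2023] and Ehrhard and Geoffroy [2025] consist of monotone maps, so they do not contain that construct. A recent preprint [arXiv:2612.18722] combines normalization with recursive equations on values in a first-order language.

The closest work on programming languages is that of Zhang and Amin [2022]. They treat continuous distributions, scoring, recursion and nested queries by an operational semantics with step-indexed measures, and they reason relationally about terms. A query there provides a distribution to sample from. Our $\mathtt{mass}$ returns the evidence itself, which is the source of the liar and of non-Borel behaviour.

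The well-founded treatment of queries follows the feedback Turing machines of Ackerman, Freer and Lubarsky [2015], whose freezing computations correspond to our unsettled programs. Those authors proved that the total feedback computable maps on Cantor space, relative to an oracle, are the Borel maps [2019]. Theorem 7.1 is the counterpart for measures, and $\mathit{cmp}$ is the classical comparison of tree ranks. What sampling adds is that one computation depends on uncountably many queries. Theorem 3.6 deals with this, in the spirit of measure-theoretic uniformity [Sacks 1969].

Several ingredients of the model are also borrowed.

- Paths are those of quasi-Borel spaces and predomains.
- Nesting two iterations, with the non-monotone occurrences frozen, goes back to the alternating fixpoint of logic programming [Van Gelder 1993].
- Separating the uses of an argument by a comonad resembles the colouring modality of Grellois and Melliès [2015].
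- Iteration through the countable ordinals is familiar from countable nondeterminism [Apt and Plotkin 1986].
- The relation $\rhd^j$ is step-indexed in the sense of Appel and McAllester [2001].
- Proposition 4.1 adapts the privacy equation studied by Sabok et al. [2021].

We have shown that higher types, continuous sampling, soft constraints, recursion and exact normalization admit a common sound and adequate model, and we have determined what they compute at first order. Recursive types, and with them untyped languages, remain to be treated. It is also open whether a refinement of $\mathbf{Inf}$ is fully abstract, and whether the dependence of a morphism on its current argument can be given the linear structure of cones.

## A Appendix

### A.1 Proofs of Section 2

*Proof of Lemma 2.1.* (1) A chain containing $\bot$ has supremum $\bot$. For a chain $(k_n)$ of partial kernels, we may therefore restrict to the Borel set on which all the $k_n$ are defined.

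Write $k_n=\sum_ik_{ni}$ with sub-probability kernels $k_{ni}$, and let $p=\sum_{n,i}2^{-n-i-2}k_{ni}$. We use Doob's measurable Radon–Nikodym theorem [Kallenberg 2017, Ch. 1]: if two finite kernels into $\mathbb R$ satisfy $k(t)\ll p(t)$ for all $t$, the density can be chosen jointly Borel. It gives Borel functions $g_n$ with values in $[0,\infty]$ such that $k_n(t)=g_n(t,\cdot)\,p(t)$.

Since $p(t)$ is finite, $g_n(t,\cdot)\le g_{n+1}(t,\cdot)$ holds $p(t)$-almost everywhere. The setwise supremum of the $k_n$ is therefore $g\,p$, where $g=\sup_ng_n$. It is s-finite, being the sum over $l\in\mathbb N$ of the sub-probability kernels $(\min(g,l+1)-\min(g,l))\,p$. Taking a one-point parameter space gives suprema in $\mathbb M$.

If $x_n\sqsubseteq y_n$ for all $n$, then either some $x_n$ is $\bot$ or the two chains are equal. In both cases $\sup x_n\sqsubseteq\sup y_n$.

(2) Suppose $x\sqsubseteq x'$, $k\sqsubseteq k'$ and $x\star k\ne\bot$. Then $x'=x$, and $k'=k$ almost everywhere, so the results agree.

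Suppose $x\le x'$, $k\le k'$ and $x'\star k'\ne\bot$. Then $\{k=\bot\}\subseteq\{k'=\bot\}$ is null for $x'$, and hence for $x$. So $x\star k$ is defined and is at most $x'\star k'$.

Finally, let $x=\sup x_n$ and $k=\sup k_n$. If some $x_n\star k_n$ is $\bot$, continuity follows from monotonicity. Otherwise $\{k_n=\bot\}$ is null for every $x_l$ with $l\ge n$, and hence for $x$. So $\{k=\bot\}=\bigcup_n\{k_n=\bot\}$ is $x$-null, and monotone convergence gives $x\star k=\sup_nx_n\star k_n$.

(3) The composite is defined at $t$ iff $x(t)\ne\bot$ and $x(t)(\{r\mid k(t,r)=\bot\})=0$. This is a Borel condition. On that set, replace the value $\bot$ of $k$ by $0$ and compose the two s-finite kernels. ∎
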